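\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ap}{\mathcal{A}_p}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\rH}{\tilde{H}}

\begin{document}

\title[The reduction $O_{p'}(G)=1$ in Quillen's conjecture]
{An elementary proof of the reduction $O_{p'}(G)=1$ in Quillen's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Piterman's theorem that a minimal counterexample to
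the integral or the rational version of Quillen's conjecture has no nontrivial
normal $p'$-subgroup. The original proof depends on the $p$-solvable case of
the conjecture, and through it on the classification of finite simple groups.
We replace that input by an inequality between Betti numbers, proved by
induction from the basic properties of coprime action, and we propagate
homology by examining the link of one vertex. The same inequality proves the
$p$-solvable case without the classification.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $p$ a prime. The nontrivial elementary abelian
$p$-subgroups of $G$ form a poset $\Ap(G)$, which we view as a space through
its order complex. Write $O_p(G)$ and $O_{p'}(G)$ for the largest normal
$p$-subgroup and the largest normal $p'$-subgroup of $G$. Quillen \cite{Qui78}
conjectured that $\Ap(G)$ can be contractible only when $O_p(G)\neq 1$. We are
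concerned with the homological versions of his conjecture, where $R$ stands for
$\ZZ$ or $\QQ$.
\begin{quote}
($R$-QC) \quad $O_p(G)=1$ implies $\rH_*(\Ap(G),R)\neq 0$.
\end{quote}

Quillen settled the solvable case. The $p$-solvable case was obtained later
from the classification of finite simple groups; see \cite{Alp90},
\cite[Theorem 8.2.12]{Smi11} and \cite{DR18}. For arbitrary groups, the first
step is to reduce to $O_{p'}(G)=1$. Aschbacher and Smith carried this out for
$p>5$ in \cite[Proposition 1.6]{AS93}, and Piterman \cite{Pit21} did so for
every prime and both rings, under the following inductive hypothesis.
\begin{quote}
(H1)$_R$ \quad ($R$-QC) holds for every proper subgroup of $G$, and for $G/Z$
whenever $1\neq Z\leq Z(G)$.
\end{quote}
The purpose of this article is to give a simpler proof of his theorem.

\begin{maintheorem}[{Piterman \cite[Theorem 1]{Pit21}}]\label{thmMain}
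Let $R=\ZZ$ or $\QQ$, and let $G$ be a finite group of order divisible by $p$.
Assume (H1)$_R$, together with
\begin{quote}
(H2) \quad $O_{p'}(G)\neq 1$.
\end{quote}
Then ($R$-QC) holds for $G$. Consequently, $O_{p'}(G)=1$ in any counterexample
to ($R$-QC) of least order.
\end{maintheorem}

This theorem underlies the later reductions in \cite{PS25,Pit26}, on which the
proof of ($\QQ$-QC) for all finite groups announced in \cite{OAI26} is built.
Its proof in \cite{Pit21} needs three substantial tools: the $p$-solvable case,
and hence the classification; a propagation lemma, proved by computing with
shuffle products of chains; and, for $R=\ZZ$, the explicit cycles of D\'iaz
Ramos \cite{DR18}. We use none of them. The only results that we quote are the
textbook facts on homology and coprime action listed in Section
\ref{secPrelim}.

Theorem \ref{thmMain} follows in a few lines from the next statement, which has
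no inductive hypothesis. Since it holds over every field, it covers both rings
at once.

\begin{maintheorem}\label{thmPropagation}
Let $L$ be a normal $p'$-subgroup of a finite group $G$, and let $k$ be a
field. If $\rH_*(\Ap(C_G(L)),k)\neq 0$, then $\rH_*(\Ap(G),k)\neq 0$.
\end{maintheorem}

To prove it, we need homology in the top degree for coprime extensions. This is
the point at which the classification was used.

\begin{maintheorem}\label{thmCoprime}
Let $A$ be an elementary abelian group of order $p^n$ acting faithfully on a
finite $p'$-group $L$, and let $k$ be a field. Then
\[
\dim \rH_{n-1}(\Ap(L\rtimes A),k)\ \geq\ 2^{-n}\,|L:C_L(A)|\ >\ 0.
\]
\end{maintheorem}

We do not construct a cycle. Instead, we compare the top Betti number of the
poset with those of the links of its minimal elements (Proposition
\ref{propHalf}). This comparison is the main new ingredient. As far as we know,
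it gives the first classification-free proof of the nonvanishing in Theorem
\ref{thmCoprime}, and so of the following known result.

\begin{maincorollary}\label{corSolvable}
If $G$ is $p$-solvable of $p$-rank $n$ and $O_p(G)=1$, then
$\rH_{n-1}(\Ap(G),\QQ)\neq 0$.
\end{maincorollary}

Several ideas below come from earlier work. Hawkes and Isaacs \cite{HI88}
studied the Euler characteristic of coprime extensions, which does not locate
the homology in the top degree. D\'iaz Ramos \cite{DR18} obtained top homology
without the classification, by counting equations and unknowns, when every
prime divisor of $|L|$ exceeds $n$. The hyperplanes that we call thick appear
in both papers. The idea of carrying a fixed proportion of a dimension through
an induction was suggested by the local lemma for subspaces \cite{AKS12}. Exact
sequences relating $\Ap(G)$ to a normal subgroup go back to Segev and Webb
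\cite{SW94}. In the proof of Theorem \ref{thmPropagation}, the choice of a
maximal faithful subgroup and the removal of its faithful overgroups are
adapted from \cite[Section 4]{Pit21}. Propagation from a central product is due
to \cite{AS93}, and the poset of products that we use for it is essentially
that of \cite[Proposition 1.9]{Qui78}, called the pre-join in \cite{PS25}.

\section{Preliminary results}\label{secPrelim}

Groups and posets are finite throughout. Unless a ring is displayed, homology
has coefficients in a fixed field $k$, and \emph{acyclic} refers to $k$. The
empty poset has one copy of the coefficients in degree $-1$, so $p'$-groups
satisfy ($R$-QC). By the universal coefficient theorem, a poset is
$\ZZ$-acyclic if and only if it is acyclic over every field.

Order preserving maps $f,g\colon X\to Y$ with $f\leq g$ are homotopic.
Quillen's fiber lemma \cite[Proposition 1.6]{Qui78} says that $f$ is a homotopy
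equivalence if every $f^{-1}(Y_{\leq y})$ is contractible. The join $X*Y$ is
obtained by placing $X$ below $Y$, and there is a natural isomorphism
\begin{equation}\label{eqJoin}
\rH_m(X*Y)\cong\bigoplus_{i+j=m-1}\rH_i(X)\otimes\rH_j(Y).
\end{equation}
If $M\subseteq X$ consists of pairwise incomparable elements, then $X$ is
obtained from $X-M$ by attaching a cone on the link $X_{<x}*X_{>x}$ of each
$x\in M$. Hence the pair $(X,X-M)$ gives an exact sequence
\begin{equation}\label{eqExact}
\rH_j(X-M)\to\rH_j(X)\to\bigoplus_{x\in M}\rH_{j-1}(X_{<x}*X_{>x})
\to\rH_{j-1}(X-M),
\end{equation}
whose last map is induced by the inclusions of the links.

For $N\leq G$, put $\N(N)=\{E\in\Ap(G): E\cap N\neq 1\}$. The following
observation is from \cite[Section 2]{Pit21}.

\begin{lemma}\label{lemRetract}
Let $N\leq G$ and $B\in\Ap(G)\cup\{1\}$, with $B\cap N=1$. Then
$E\mapsto E\cap N$ and $F\mapsto BF$ are inverse homotopy equivalences between
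$\N(N)_{>B}$ and $\Ap(C_N(B))$. In particular, $\N(N)\simeq\Ap(N)$.
\end{lemma}

\begin{proof}
We have $BF\cap N=(B\cap N)F=F$ and $B(E\cap N)\leq E$.
\end{proof}

If a $p$-group $B$ acts on a $p'$-group $L$, then the following hold
\cite[Chapters 3 and 4]{Isa08}.
\begin{enumerate}[label=(\alph*)]
\item For each prime $q$, there is a $B$-invariant Sylow $q$-subgroup of $L$.
If $Q$ is any such subgroup, then $C_Q(B)$ is a Sylow $q$-subgroup of $C_L(B)$.
\item If $N\trianglelefteq L$ is $B$-invariant, then $C_{L/N}(B)=C_L(B)N/N$.
\item $[L,B]\trianglelefteq L$ and $[[L,B],B]=[L,B]$.
\end{enumerate}
From these we recover a case of Wielandt's fixed point formula \cite{Wie60}. A
\emph{hyperplane} of an elementary abelian $p$-group is a subgroup of index
$p$.

\begin{lemma}\label{lemWielandt}
Let $A\neq 1$ be an elementary abelian $p$-group acting on a $p'$-group $L$,
and let $H$ run over the hyperplanes of $A$. Then
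\[
|L:C_L(A)|=\prod_H|C_L(H):C_L(A)|,
\]
and the subgroups $C_L(H)$ generate $L$.
\end{lemma}

\begin{proof}
By (a), the $q$-parts of both sides can be computed in an $A$-invariant Sylow
$q$-subgroup, so we may take $L$ to be a $q$-group. By (b), both sides are
multiplicative in $A$-invariant extensions, so we may take $L$ to be an
irreducible $\mathbb{F}_qA$-module. Each centralizer in the formula is now $1$
or $L$, and $A/C_A(L)$ is cyclic by Schur's lemma. If the action is trivial,
both sides equal $1$. Otherwise $C_A(L)$ is a hyperplane, its factor is $|L|$,
and the other factors are $1$. This proves the formula. Applied to the subgroup
generated by the $C_L(H)$, it shows that this subgroup has order $|L|$.
\end{proof}

\section{The top homology of a coprime extension}\label{secCoprime}

This section contains the proof of Theorem \ref{thmCoprime}. Let $A$ be an
elementary abelian group of order $p^n$ acting, not necessarily faithfully, on
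a $p'$-group $L$. Write $LA$ for the semidirect product and $X=\Ap(LA)$, a
poset of dimension $n-1$. For $E\leq LA$ of order $p^m$, with $m\geq 0$, put
\[
b(E)=\dim\rH_{n-m-1}(X_{>E}).
\]
Thus $b(1)$ is the number that we want to bound. The function $b$ is invariant
under conjugation, and every such $E$ is conjugate to a subgroup of $A$ by
Sylow's theorem. If $E\leq A$, then the members of $X_{>E}$ lie in
$C_{LA}(E)=C_L(E)A$, so factoring out $E$ gives an isomorphism
\begin{equation}\label{eqLink}
X_{>E}\cong\Ap\bigl(C_L(E)\rtimes (A/E)\bigr).
\end{equation}

\begin{definition}
A hyperplane $H$ of $A$ is \emph{thick} if $C_L(H)\neq C_L(A)$. A thick
hyperplane $H$ is \emph{isolated} if every subgroup of index $p$ in $H$ lies in
at most two thick hyperplanes of $A$.
\end{definition}

\begin{lemma}\label{lemIsolated}
If $H$ is isolated, then $U=[C_L(H),A]$ is a normal subgroup of $LA$ which
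centralizes $H$ but not $A$.
\end{lemma}

\begin{proof}
By (c), $U$ is an $A$-invariant normal subgroup of $C_L(H)$ with $[U,A]=U$, and
$U\neq 1$ because $H$ is thick. It remains to see that $L$ normalizes $U$.
Every other hyperplane meets $H$ in a subgroup $D$ of index $p$ in $H$. So, by
Lemma \ref{lemWielandt}, it suffices to show that $C_L(D)$ normalizes $U$ for
each such $D$.

Choose a hyperplane $H'\neq H$ containing $D$ such that every thick hyperplane
containing $D$ is $H$ or $H'$. Then $A=HH'$ and
$C_L(H)\cap C_L(H')=C_L(A)$. Lemma \ref{lemWielandt}, applied to $A/D$ acting
on $C_L(D)$, shows by comparing orders that $C_L(D)=C_L(H')C_L(H)$. Since
$[yx,a]=[x,a]$ whenever $a$ centralizes $y$, we get
\[
[C_L(D),H']=[C_L(H),H']=[C_L(H),A]=U.
\]
Hence $U\trianglelefteq C_L(D)$ by (c).
\end{proof}

\begin{proposition}\label{propHalf}
Let $H$ be a thick hyperplane of $A$, and let $\cP$ be the set of subgroups of
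order $p$ of $LA$ not contained in $LH$. Then
\[
b(1)\geq\frac12\sum_{P\in\cP}b(P).
\]
\end{proposition}

\begin{proof}
Put $r=\sum_{P\in\cP}b(P)$. We argue by induction on $n$. For $n=1$ only the
first of the following cases occurs.

\medskip
\textbf{Case 1:} $H$ is isolated.
\medskip

Here $X-\cP=\N(LH)$, and the members of $\cP$ are minimal in $X$. By
\eqref{eqExact} and Lemma \ref{lemRetract}, there is an exact sequence
\[
\rH_{n-1}(X)\to\bigoplus_{P\in\cP}\rH_{n-2}(X_{>P})
\xrightarrow{\ \delta\ }\rH_{n-2}(\Ap(LH)),
\]
where $\delta$ is induced on each summand by $E\mapsto E\cap LH$.

Take $U$ as in Lemma \ref{lemIsolated}. The normal subgroup $C_{LA}(U)$
contains $H$, so it contains every $p$-subgroup of $LH$. Therefore
$E^u\cap LH=(E\cap LH)^u=E\cap LH$ for all $E\in X$ and $u\in U$, and the
summands indexed by $P$ and $P^u$ have the same image under $\delta$.

Moreover, $U$ fixes no $P\in\cP$. Otherwise $[U,P]\leq U\cap P=1$, so
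$C_{LA}(U)$ would contain a conjugate $P'\leq A$ of $P$, and hence would contain
$HP'=A$. Thus all the orbits of $U$ on $\cP$ have length at least $2$. It
follows that $\delta$ has rank at most $r/2$, so $b(1)\geq r/2$.

\medskip
\textbf{Case 2:} some subgroup $D$ of index $p$ in $H$ lies in at least three
thick hyperplanes.
\medskip

Let $H_0=H,H_1,\ldots,H_p$ be the hyperplanes containing $D$, numbered so that
$H_0$, $H_1$ and $H_2$ are thick. The members of $X$ meeting $LD$ trivially
have order $p$ or $p^2$. Let $\cQ$ consist of those of order $p$, and $\cE$ of
those of order $p^2$. Each member of $\cQ$ lies in exactly one $LH_i$. Put
\[
s_i=\sum_{P\in\cQ,\ P\leq LH_i}b(P),\qquad t=\sum_{E\in\cE}b(E),
\]
so that $r=s_1+\cdots+s_p$.

The members of $\cE$ are minimal in $X-\cQ$, and removing them leaves
$\N(LD)\simeq\Ap(LD)$. Since $\Ap(LD)$ has dimension $n-3$, the sequence
\eqref{eqExact} gives $\dim\rH_{n-2}(X-\cQ)\leq t$. A second application of
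\eqref{eqExact}, now to $\cQ\subseteq X$, yields
\begin{equation}\label{eqCount}
b(1)\geq s_0+r-t.
\end{equation}

Let $i\in\{0,1,2\}$, and let $P\in\cQ$ lie in $LH_i$. We claim that
\begin{equation}\label{eqInduction}
b(P)\geq\frac12\sum_{E\in\cE,\ E>P}b(E).
\end{equation}
After conjugating, we may assume that $P\leq H_i$. Then $H_i/P$ is a thick
hyperplane for the action of $A/P$ on $C_L(P)$. A subgroup $E>P$ of order $p^2$
belongs to $\cE$ if and only if it maps onto $LA/LD$, that is, if and only if
$E\not\leq LH_i$. So, by \eqref{eqLink}, the claim is the inductive hypothesis
for $H_i/P$.

Each $E\in\cE$ maps isomorphically onto $LA/LD$, so it has exactly one subgroup
of order $p$ in $LH_i$. Summing \eqref{eqInduction} over $P$ therefore gives
$s_i\geq t/2$ for $i=0,1,2$. Hence $r\geq s_1+s_2\geq t$, and \eqref{eqCount}
gives $b(1)\geq r-t/2\geq r/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCoprime}]
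We use induction on $n$. If $n=0$, then $X$ is empty and $b(1)=1$. Let
$n\geq 1$. An element of $A$ lying in every thick hyperplane centralizes
$C_L(H)$ for all hyperplanes $H$, so it is trivial by Lemma \ref{lemWielandt}
and faithfulness. Thus there are thick hyperplanes $H_1,\ldots,H_n$ with
trivial intersection.

The subgroup $P=A\cap H_2\cap\cdots\cap H_n$ has order $p$ and is not contained
in $H_1$. For $i\geq 2$, the kernel of the action of $A$ on
$C_L(H_i)\leq C_L(P)$ is $H_i$. Hence $A/P$ is faithful on $C_L(P)$, and
$b(P)\geq 2^{1-n}|C_L(P):C_L(A)|$ by \eqref{eqLink} and induction. Finally, $P$
has $|L:C_L(P)|$ conjugates, none of them in $LH_1$. By Proposition
\ref{propHalf},
\[
b(1)\geq\tfrac12\,|L:C_L(P)|\,b(P)\geq 2^{-n}\,|L:C_L(A)|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{corSolvable}]
Let $L=O_{p'}(G)$. The Hall--Higman lemma \cite[Theorem 3.21]{Isa08} gives
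$C_G(L)\leq L$, so an elementary abelian subgroup $A\leq G$ of order $p^n$ is
faithful on $L$. By Theorem \ref{thmCoprime}, $\Ap(LA)$ carries a nonzero
rational $(n-1)$-cycle. It is not a boundary in $\Ap(G)$, which has dimension
$n-1$.
\end{proof}

\section{Homology propagation and the reduction
\texorpdfstring{$O_{p'}(G)=1$}{Op'(G) = 1}}

We first prove Theorem \ref{thmPropagation}, and then deduce Theorem
\ref{thmMain}.

\begin{proof}[Proof of Theorem \ref{thmPropagation}]
Put $X=\Ap(G)$ and $C=C_G(L)\trianglelefteq G$. Choose $A\in X\cup\{1\}$ maximal
subject to the conditions that $A\cap C=1$ and that $W=\Ap(C_C(A))$ is not
acyclic. This is possible because the trivial subgroup satisfies both.

\medskip
(1) The map $W\to X_{>A}$, $F\mapsto AF$, is an isomorphism in homology.
\medskip

Remove from $X_{>A}$ the subgroups $B$ with $B\cap C=1$, one at a time and
starting with the largest. When $B$ is removed, the poset above it is
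$\N(C)_{>B}\simeq\Ap(C_C(B))$, which is acyclic by the maximality of $A$. So the
link of $B$ is acyclic by \eqref{eqJoin}, and the removal preserves homology by
\eqref{eqExact}. We are left with $\N(C)_{>A}$, and (1) follows from Lemma
\ref{lemRetract}.

If $A=1$, then (1) proves the theorem. Assume that $|A|=p^n>1$, and put
$Y=\Ap(LA)$ and $Y_0=Y-\{A\}$. The link of $A$ in $Y$ is $X_{<A}$.

\medskip
(2) The inclusion $X_{<A}*W\subseteq Y_0*W$ is not injective in homology.
\medskip

As $A$ is faithful on $L$, Theorem \ref{thmCoprime} provides a nonzero cycle of
$Y$ in the top degree $n-1$. It involves some Sylow $p$-subgroup of $LA$ as a
vertex, and after conjugating we may assume that it involves $A$. There are no
nonzero boundaries in this degree, so its class does not come from $Y_0$. By
\eqref{eqExact}, the map $\rH_{n-2}(X_{<A})\to\rH_{n-2}(Y_0)$ has a nonzero
kernel. Since $W$ is not acyclic, (2) follows from \eqref{eqJoin}.

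\medskip
(3) Let $\iota\colon X_{<A}*W\to X-\{A\}$ be the identity on $X_{<A}$ and
$F\mapsto AF$ on $W$. Then $\iota$ is not injective in homology.
\medskip

The members of $W$ centralize $LA$, so we can form the subposet
\[
J=\bigl\{BF: B\in Y\cup\{1\},\ F\in W\cup\{1\}\bigr\}-\{1,A\}
\]
of $X-\{A\}$. It contains the image of $\iota$. Each $B\in Y$ is conjugate to a
subgroup of $A$, so $B\cap C=1$ and $BF\cap C=F$. We therefore have an order
preserving map
\[
\pi\colon J\to Y_0*W,\qquad
\pi(E)=\begin{cases}E\in Y_0&\text{if }E\cap C=1,\\
E\cap C\in W&\text{otherwise.}\end{cases}
\]
For $B\in Y_0$, the fiber $\{E\in J:\pi(E)\leq B\}$ has maximum $B$. For
$F\in W$, the fiber $\{E\in J:\pi(E)\leq F\}$ is contracted by
$E\leq EF\geq F$. Hence $\pi$ is a homotopy equivalence. Since $\pi\iota$ is the
inclusion in (2), the map $\iota$ kills a nonzero class already in $J$. This
proves (3).

By (1) and \eqref{eqJoin}, $\iota$ maps $X_{<A}*W$ to the link $X_{<A}*X_{>A}$
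by an isomorphism in homology. So (3) says that the inclusion of this link in
$X-\{A\}$ is not injective in homology. Now \eqref{eqExact}, with $M=\{A\}$,
gives $\rH_*(X)\neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Assume that $O_p(G)=1$, and put $L=O_{p'}(G)\neq 1$.

Suppose first that $L$ is central. The preimage of a $p$-subgroup of $G/L$ is
then the direct product of $L$ and a unique Sylow $p$-subgroup. Hence
$\Ap(G)\cong\Ap(G/L)$ and $O_p(G/L)=1$, and the conclusion follows from
(H1)$_R$.

Otherwise $C=C_G(L)$ is a proper normal subgroup of $G$. Then
$O_p(C)\leq O_p(G)=1$, so $\rH_*(\Ap(C),R)\neq 0$ by (H1)$_R$. If $R=\QQ$, apply
Theorem \ref{thmPropagation} with $k=\QQ$. If $R=\ZZ$, then $\Ap(C)$ has nonzero
reduced homology over some field. By Theorem \ref{thmPropagation} so does
$\Ap(G)$, and therefore $\rH_*(\Ap(G),\ZZ)\neq 0$.

The last assertion holds because a counterexample of least order satisfies
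(H1)$_R$.
\end{proof}

\end{document}
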